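\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[Maximal connectivity graph-codes without expansion]
{Maximal connectivity graph-codes need neither regularity nor expansion:\\
$m(H)=2^{k'(H)}$ whenever $k'(H)\ge C\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(H)$ be the maximum number of spanning subgraphs of a graph $H$ whose pairwise symmetric differences are all connected. If $H$ has edge connectivity $k$, then $2^{\lfloor k/2\rfloor}\le m(H)\le 2^{k}$, and both extremes occur. Alon showed that regular mild expanders of large degree attain the upper bound, and Tian found infinitely many regular graphs attaining it in each degree at least four.

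We prove that $m(H)=2^{k}$ for \emph{every} $n$-vertex graph of edge connectivity $k\ge C\log n$. This is best possible up to the absolute constant $C$. It follows from a local criterion that does not involve $n$: equality holds if $k$ is large and each edge lies in at most $2^{\alpha\ell}$ minimal cuts of each size $\ell$, where $\alpha>0$ is absolute. The criterion also contains Alon's expander theorem and extends it to irregular graphs. Our codes are linear, and come from a decomposition of the near-minimum cuts of an arbitrary graph. Outside the range of the theorem we exhibit graphs on which non-linear codes are larger than linear ones, which answers a question of Alon.
\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite, connected and loopless, with at least two vertices. Parallel edges are allowed, and logarithms are binary. A \emph{connectivity code} for $H=(V,E)$ is a family of subsets of $E$ in which any two members have a connected spanning subgraph as their symmetric difference. It is \emph{linear} if it is a subspace of $\FF_2^E$. Alon \cite{AlonConn} introduced the notation $m(H)$ for the largest size of such a code; see \cite{AlonSurvey} for the wider theory of graph-codes.

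Write $k'(H)$ for the edge connectivity. Distinct codewords must differ on a minimum cut, while the unions of edge-disjoint spanning trees form a code. As observed in \cite{AlonConn}, the tree-packing theorem therefore gives
\begin{equation}\label{eq:basic}
2^{\lfloor k'(H)/2\rfloor}\ \le\ m(H)\ \le\ 2^{k'(H)}.
\end{equation}
The upper bound is attained by complete graphs \cite{AGKMS} and by $C_3\times C_3$ \cite{BGMW}. Alon \cite{AlonConn} proved that it is attained by each $d$-regular graph in which every connected set $W$ of at most half the vertices has at least $c|W|\log d$ boundary edges. Tian \cite{Tian} proved it for $K_{d,d}$ and for infinitely many of its covers, for all $d\ge4$. In contrast, a long ring of cliques attains the lower bound \cite{AlonConn}. These positive results all start from an explicit graph or from an expander, and they leave the general problem open.

\begin{question}\label{q:main}
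Which graphs satisfy $m(H)=2^{k'(H)}$?
\end{question}

We show that, for large connectivity, equality can fail only if some edge lies in exponentially many cuts. A \emph{bond} is an inclusion-minimal nonempty cut.

\begin{theorem}\label{thm:main}
There is an absolute constant $\alpha>0$ with the following property. Let $H$ have edge connectivity $k\ge1/\alpha$, and suppose that for every $\ell$ each edge lies in at most $2^{\alpha\ell}$ bonds of size $\ell$. Then $H$ has a linear connectivity code of dimension $k$, and so $m(H)=2^k$.
\end{theorem}

The hypothesis is automatic unless $H$ is exponentially large in $k$.

\begin{corollary}\label{cor:log}
There is an absolute constant $C$ such that $m(H)=2^{k'(H)}$ for every $n$-vertex graph $H$ with $k'(H)\ge C\log n$.
\end{corollary}

Alon \cite{AlonConn} also raised the problem of computing $m(H)$. In this range it is solved by one minimum cut computation. Since Theorem~\ref{thm:main} is local, it applies to arbitrarily large graphs as well, and it gives the main theorem of \cite{AlonConn} without the regularity assumption.

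\begin{corollary}\label{cor:exp}
There is an absolute constant $c$ with the following property. Let $H$ be a simple graph with minimum degree $\delta$ and maximum degree $\Delta\ge2$, in which every connected set $W$ of at most half the vertices has at least $c|W|\log\Delta$ boundary edges. Then $m(H)=2^{\delta}$.
\end{corollary}

The logarithm in Corollary~\ref{cor:log} is necessary. Let $H_{h,t}$ be Alon's ring of $h$ copies of $K_{2t+1}$, with consecutive copies joined by a matching of size $t$. Its edge connectivity is $2t$.

\begin{proposition}\label{prop:ring}
Let $q=2^t\ge4$. If $h\ge q+2$, then $m(H_{h,t})<2^{2t}$. If $h=2q$, then every linear connectivity code for $H_{h,t}$ has at most $q$ members, whereas $m(H_{h,t})\ge 2q-\lceil\sqrt{2q}\,\rceil>q$.
\end{proposition}

Thus the least order of a graph with edge connectivity $k=2t$ and $m(H)<2^k$ is $2^{\Theta(k)}$. The second assertion settles the question from \cite{AlonConn}, repeated in \cite{Tian}, of whether non-linear codes can beat linear ones.

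To prove Theorem~\ref{thm:main} we must label the edges by vectors of $\FF_2^k$ so that every cut spans. Random labels form a basis on a given minimum cut with probability only about $0.29$, and one edge may lie in exponentially many minimum cuts, which may cross one another. The proof handles this in three stages.

\begin{enumerate}
\item[(i)] \emph{A decomposition of the small cuts.} In an arbitrary graph we find disjoint sets of $\lfloor k/2\rfloor$ edges, called cores, such that the near-minimum cuts that do not contain two cores form a very sparse system (Sections~\ref{sec:cores} and~\ref{sec:layers}).
\item[(ii)] \emph{A random algebraic labelling.} Cores receive lines in planes over extension fields, so that any two cores in a small cut span. The local lemma deals with the large cuts (Section~\ref{sec:random}).
\item[(iii)] \emph{A completion.} Some coordinates are left undetermined in (ii). We use them to give full rank to the remaining cuts (Section~\ref{sec:complete}).
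\end{enumerate}

The plan of applying the local lemma to a partial labelling and then completing it is Alon's \cite{AlonConn}. Stage (i) is guided by the cactus representation of minimum cuts \cite{DKL} and the polygon representation of near-minimum cuts \cite{BG}, although neither is used. The lines in (ii) form the classical Desarguesian spread. Section~\ref{sec:rings} proves Proposition~\ref{prop:ring}, and Section~\ref{sec:concluding} collects open problems.

\section{Affine labels and small cuts}\label{sec:prelim}

Fix an integer $j_0\ge2$ with $73^{j_0}/j_0!\le\frac12\exp(-146)$, and put
\[
\theta=\frac1{20j_0},\qquad \varepsilon=\min\Bigl(10^{-5},\frac\theta4\Bigr),\qquad \beta=\frac{\varepsilon}{10j_0},\qquad \gamma=\frac{\beta}{2000}.
\]
We take $\alpha$ sufficiently small in terms of these constants, so $k$ is as large as we need. Until the proof of Theorem~\ref{thm:main} is complete, $H$ satisfies its hypothesis, $t=\lfloor k/2\rfloor$ and $\rho=\varepsilon k$. We may assume that $H$ has a vertex $r$ of degree $k$. Indeed, attaching a new vertex by $k$ parallel edges adds one bond and leaves the others unchanged.

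If $k$ is even, introduce a dummy element $o$, which is not an edge, and put $D^+=D\cup\{o\}$ for each cut $D$. If $k$ is odd, put $D^+=D$. We use the following affine form of \cite[Lemma 2.1]{AlonConn}.

\begin{lemma}\label{lem:criterion}
Suppose that the edges have labels $\lambda_e\in\FF_2^{2t}$, and put $\lambda_o=0$. If the labels of $D^+$ affinely span $\FF_2^{2t}$ for every bond $D$, then $H$ has a linear connectivity code of dimension $k$.
\end{lemma}

\begin{proof}
Take all affine functions $a\colon\FF_2^{2t}\to\FF_2$ if $k$ is odd, and those with $a(0)=0$ if $k$ is even. They form a space of dimension $k$. For $a\ne0$ the set $\{e:a(\lambda_e)=1\}$ meets every bond, so it is connected and spanning.
\end{proof}

A \emph{shore} is a nonempty subset of $V\setminus\{r\}$. Every cut is the edge boundary $\partial S$ of a unique shore $S$. The \emph{slack} of $S$, or of $\partial S$, is $\sigma(S)=|\partial S|-k\ge0$. A \emph{$j$-shore} is a shore of slack at most $j\rho$. We write $E(A,B)$ for the set of edges between $A$ and $B$, and $e(A,B)$ for its size. An edge is \emph{inside} a set if both its ends belong to it. For shores $A\subsetneq S$, counting edges gives
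\begin{align}
2e(A,S\setminus A)&=k+\sigma(A)+\sigma(S\setminus A)-\sigma(S),\label{eq:in}\\
2e(A,V\setminus S)&=k+\sigma(A)+\sigma(S)-\sigma(S\setminus A).\label{eq:out}
\end{align}
Two shores \emph{cross} if they meet and neither contains the other. In that case the standard uncrossing identities read
\begin{equation}\label{eq:cross}
\begin{aligned}
\sigma(S)+\sigma(T)&=\sigma(S\cap T)+\sigma(S\cup T)+2e(S\setminus T,T\setminus S)\\
&=\sigma(S\setminus T)+\sigma(T\setminus S)+2e\bigl(S\cap T,V\setminus(S\cup T)\bigr).
\end{aligned}
\end{equation}
All terms are nonnegative. In particular, $\sigma(S\cap T)\le\sigma(S)+\sigma(T)$ whenever $S$ and $T$ meet.

A shore is \emph{light} if it is a $100$-shore, so that its slack is at most $k/1000$. A \emph{split} of a light shore is a partition of it into two light shores, called the \emph{sides}. By \eqref{eq:in}, the number of edges between the sides differs from $k/2$ by at most $k/1000$.

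\begin{lemma}\label{lem:split}
Let $S$ be a light shore.
\begin{enumerate}
\item[(a)] If a light shore $T$ meets both sides of a split $\{A,B\}$ of $S$, then all but at most $k/500$ edges of $E(A,B)$ are inside $T$. Hence two disjoint light shores cannot each meet both sides.
\item[(b)] No three sides of splits of $S$ are pairwise disjoint.
\item[(c)] Any $q$ distinct splits cut $S$ into parts $Z_0,\dots,Z_q$, which can be ordered so that the splits are $\{Z_0\cup\dots\cup Z_{i-1},\,Z_i\cup\dots\cup Z_q\}$. If $S$ and all the sides are $j$-shores, then every union of consecutive parts is a $2j$-shore.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\sigma(S\cap T)\le k/500$, so $e(T\cap A,T\cap B)\ge k/2-k/1000$ by \eqref{eq:in}.

(b) By \eqref{eq:out}, each side sends more than $0.49k$ edges out of $S$.

(c) By (a), any two splits have a pair of disjoint sides. Let $Z_0$ be inclusion-minimal among all the sides. Then each split has a side containing $Z_0$. If two such sides were not nested, their complements in $S$ would be disjoint, and together with $Z_0$ they would contradict (b). This gives the ordering. A union of consecutive parts is $S$, a side, or an intersection of two sides.
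\end{proof}

\section{Joints and cores}\label{sec:cores}

Neither this section nor the next uses the bound on the number of bonds. The example to keep in mind is a cycle with every edge repeated $k/2$ times, where each minimum cut consists of two parallel classes. Cores will play the role of these classes.

Two disjoint $36$-shores $L,R$ are \emph{adjacent} if $e(L,R)\ge k/2-9\rho$. By \eqref{eq:in} their union is then a $90$-shore, of which they form a split. A \emph{joint} is an adjacent pair $J=\{L,R\}$ that is maximal under enlarging the two shores. Put $E(J)=E(L,R)$.

\begin{lemma}\label{lem:unique}
If joints $\{L,R\}$ and $\{L',R'\}$ satisfy $e(L\cap L',R\cap R')\ge k/4$, then $L=L'$ and $R=R'$. In particular, each adjacent pair extends to a unique joint.
\end{lemma}

\begin{proof}
By \eqref{eq:cross}, $L$ and $L'$ are nested, and so are $R$ and $R'$. The shore $L'$ meets $L$, but none of the $k/4$ given edges is inside it. So $L'$ misses $R$ by Lemma~\ref{lem:split}(a), and likewise $R'$ misses $L$. Thus $L\cup L'$ and $R\cup R'$ are adjacent, and maximality applies.
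\end{proof}

A joint $\{L,R\}$ \emph{divides} an $18$-shore $S$ if $S\subseteq L\cup R$ and $S$ meets both $L$ and $R$. It then induces the split $\{S\cap L,S\cap R\}$. By Lemma~\ref{lem:unique}, distinct joints induce distinct splits.

Give each joint $k$ \emph{slots}. An \emph{assignment} fills some of the slots, using edges of $E(J)$ for the slots of $J$, in such a way that each edge fills at most two slots in total. We want the joints that divide a shore to use edges inside that shore, and we enforce this with a potential. Put $M=2^{|V|}$ and, for $U\subseteq V$,
\[
\val(U)=\sum_{T\supseteq U}M^{-\sigma(T)},
\]
where $T$ runs over $18$-shores. A slot filled by an edge with ends $u,v$ has value $\val(\{u,v\})$. An empty slot of $\{L,R\}$ has value $\max\val(S)$, taken over the $18$-shores $S\not\subseteq L\cup R$ that meet both $L$ and $R$, or value $0$ if there are none. \emph{Fix an assignment of maximum total value.}

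A slot of a joint dividing $S$ is \emph{poor for $S$} if its value is less than $\val(S)$. A slot filled by an edge inside $S$ is not poor for $S$.

\begin{lemma}[Exchange]\label{lem:exchange}
For every $18$-shore $S$, at most $\sigma(S)$ slots are poor for $S$.
\end{lemma}

\begin{proof}
For joints $J,J'$ dividing $S$, write $J\to J'$ if some edge of $E(J)$ inside $S$ fills a slot of $J'$. Let $\mathcal J$ consist of the joints with a poor slot and all joints reachable from them. We claim that if $J\in\mathcal J$ and $e\in E(J)$ is inside $S$, then $e$ fills two slots of joints dividing $S$. These joints then belong to $\mathcal J$.

Suppose not. Take a shortest path $J_0\to\dots\to J_h=J$ from a joint with a poor slot, and let $e_i$ witness $J_{i-1}\to J_i$. Clear the poor slot and move $e_1$ into it, move $e_2$ into the slot of $J_1$ vacated by $e_1$, and so on. Put $e$ into the last vacant slot. If $e$ previously filled fewer than two slots, we have an assignment of larger value. Otherwise $e$ fills a slot of a joint that does not divide $S$, and we empty that slot. Since $S$ meets both sides of that joint, the empty slot has value at least $\val(S)$. Again the total value increases, and the claim follows.

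If $|\mathcal J|=q$, these joints cut $S$ into $q+1$ parts. The number of edges between different parts is at least $\frac12\bigl((q+1)k-|\partial S|\bigr)=\frac12(qk-\sigma(S))$. Each of them fills two of the $qk$ slots of $\mathcal J$, and these slots are not poor.
\end{proof}

\begin{lemma}\label{lem:notpoor}
Suppose that a joint $\{L,R\}$ divides an $18$-shore $S$ into two $18$-shores. Every slot of this joint that is not poor for $S$ is filled by an edge with an end in $S$. This edge is inside $S$, or inside a shore $T$ that crosses $S$ and has $\sigma(T)\le\sigma(S)$.
\end{lemma}

\begin{proof}
Let $T$ be an $18$-shore that meets $L$ and $R$ and is not nested with $S$. We claim that $T$ crosses $S$ and that $T\setminus S$ is contained in $L$ or in $R$. By Lemma~\ref{lem:split}(a), most edges of $E(S\cap L,S\cap R)$ are inside $T$. So $T$ crosses $S$, and $S\cap T$ meets both $L$ and $R$. The light shore $S\setminus T$ therefore does not meet both; say $S\setminus T\subseteq L$. Then $T$ crosses $S\cap L$, so $R'=T\setminus(S\cap L)$ is a $36$-shore. It contains $S\cap R$, and hence is adjacent to $S\cap L$ by \eqref{eq:in}. By Lemma~\ref{lem:unique} this pair extends to $\{L,R\}$. Thus $T\setminus S\subseteq R'\subseteq R$, as claimed.

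By the claim, every shore in the definition of the value of an empty slot properly contains $S$. Hence empty slots are poor.

Now suppose that a slot that is not poor is filled by an edge $e$ not inside $S$. In the sum defining its value, the shores containing $S$ contribute at most $\val(S)-M^{-\sigma(S)}$. The shores of slack greater than $\sigma(S)$ contribute less than $M^{-\sigma(S)}$. So $e$ is inside some $T\not\supseteq S$ with $\sigma(T)\le\sigma(S)$. By the claim, $T$ crosses $S$, and the two ends of $e$ cannot both lie in $T\setminus S$.
\end{proof}

For an integer $0\le s\le\rho$, an \emph{$s$-chain} is a sequence $L_1\subsetneq\dots\subsetneq L_m$ of shores of slack at most $s$ with $e(L_1,V\setminus L_m)\ge k/2-8\rho$. By \eqref{eq:out}, $L_j\setminus L_i$ is an $18$-shore for all $i<j$. For $i<m$ the shores $L_i$ and $L_m\setminus L_i$ are adjacent, and we let $J_i$ be their joint. The index $i$ is \emph{good} if all slots of $J_i$ are filled by edges inside $L_m$. These edges then lie in $E(L_i,L_m\setminus L_i)$.

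\begin{lemma}[Chains]\label{lem:chain}
In an $s$-chain, all but at most $9s+4$ of the indices $1,\dots,m$ are good.
\end{lemma}

\begin{proof}
Put $S=L_m$, and let $h\le m$ be the least index with $e(L_h,V\setminus S)\ge k/2-s$. We set aside the indices $h-1,h,m-1,m$.

Let $i<h-1$, so that $J_i$ divides $S_1=L_{h-1}$. Suppose that a slot of $J_i$ is not poor for $S_1$ and that its edge is not inside $S$. By Lemma~\ref{lem:notpoor} this edge is inside a shore $T$ that crosses $S_1$ and has $\sigma(T)\le s$. Then $T$ also crosses $S$. The shores $S\cap T$ and $S\setminus T$ have slack at most $2s$, and both meet $S_1$. By Lemma~\ref{lem:split}(a), applied to the split $\{S_1,S\setminus S_1\}$, one of them is contained in $S_1$. By \eqref{eq:out} it sends at least $k/2-s$ edges out of $S$, contrary to the choice of $h$. So each bad index $i<h-1$ has a slot that is poor for $S_1$. By Lemma~\ref{lem:exchange} there are at most $s$ such indices.

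Now let $h<i<m-1$, so that $J_i$ divides $S_2=L_{m-1}\setminus L_h$. By \eqref{eq:out} we have $\sigma(S_2)\le4s$ and
\[
e(S_2,V\setminus S)=e(L_{m-1},V\setminus S)-e(L_h,V\setminus S)\le2s.
\]
By Lemma~\ref{lem:notpoor}, a bad index has a slot that is poor for $S_2$ or is filled by one of these $2s$ edges. There are at most $4s+4s$ such slots.
\end{proof}

We convert slots into whole edges by the familiar rounding of a fractional assignment along a forest, as in \cite{LST}. A joint is \emph{full} if none of its slots is empty.

\begin{lemma}\label{lem:round}
From the edges filling the slots of each full joint one can choose a set $Q$ of $t$ edges, called its \emph{core}, and for odd $k$ a further edge $z_Q$, called the \emph{anchor} of $Q$, with the following properties. The cores are pairwise disjoint. Each edge is the anchor of at most two cores. If $z_Q$ lies in a core $Q'$, then $z_{Q'}$ lies in no core.
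\end{lemma}

\begin{proof}
Each full joint holds $k$ copies of edges, and each edge has at most two copies. Form a multigraph on the full joints, with a link for each edge held by two different full joints. If it has a cycle, orient the cycle and give both copies of each of its edges to the joint that the link points to. Every joint still holds $k$ copies, all of edges that it held before. So we may assume that the multigraph is a forest, and we root its components.

Let $P_J$ be the set of edges held by $J$, other than the one linking it to its parent. These sets are disjoint, and $|P_J|\ge\lceil(k-1)/2\rceil=t$. This suffices for even $k$. Let $k=2t+1$. If $J$ is a root, then $|P_J|\ge t+1$. The same holds if $J$ has a child, since $J$ then holds some edge of $P_J$ only once. In these cases choose both the core and the anchor in $P_J$. For any other $J$, choose the core in $P_J$ and take the link to the parent as the anchor.
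\end{proof}

Put $Q^+=Q\cup\{z_Q\}$ for odd $k$ and $Q^+=Q$ for even $k$. In both cases $|Q^+|\ge k/2$.

\section{An ordering of the exceptional cuts}\label{sec:layers}

We shall discard some cores and partition $E$ into a sequence of \emph{layers} $E_1,\dots,E_N$. Given these choices, a cut is \emph{exceptional} if its slack is at most $\rho$ and it contains $Q^+$ for at most one retained core $Q$. A cut \emph{belongs} to the last layer that it meets. Exceptional cuts are bonds, since they have fewer than $2k$ edges.

\begin{proposition}\label{prop:layers}
The retained cores and the layers can be chosen, with each layer designated a \emph{star layer} or a \emph{bundle layer}, so that the following hold.
\begin{enumerate}
\item[(L1)] For each retained core $Q$, the last layer met by $Q^+$ is a bundle layer and contains at least $0.49k$ edges of $Q$. We call it the \emph{home} of $Q$.
\item[(L2)] Each exceptional cut has at least $0.49k$ edges in the layer to which it belongs.
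\item[(L3)] Each edge of a star layer lies in at most two exceptional cuts belonging to that layer.
\item[(L4)] A bundle layer has at most $k$ edges and is contained in every exceptional cut belonging to it. For each integer $s\ge0$, at most $36(s+1)$ of these cuts have slack at most $s$.
\item[(L5)] In any nonempty family of exceptional cuts that belong to one layer and share an edge of it, some member has at least $k/2-\rho$ edges that lie in no other member.
\end{enumerate}
\end{proposition}

\begin{proof}
We maintain a partition of $V\setminus\{r\}$ into \emph{clusters}, initially singletons. A shore is \emph{live} if it is a union of clusters. Each step turns a live $16$-shore $W$, not yet a cluster, into a single cluster. The edges joining different old clusters in $W$ form the layer of that step. When $V\setminus\{r\}$ has become a cluster, the edges at $r$ form a final star layer. Layers are numbered in reverse order of creation. A live shore \emph{dies} at a step if it meets $W$ without containing it.

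Let $S$ be a live $j$-shore with $j\le6$. Each live $2$-shore $T$ crossing $S$ gives a split $\{S\cap T,S\setminus T\}$. We call the parts cut out by all these splits the \emph{parts of $S$}. By Lemma~\ref{lem:split}(c), unions of consecutive parts are live $(2j+4)$-shores.

\smallskip
\noindent\emph{Choice of a step.} Call a shore \emph{long} if, for some $s$, it is the largest member of an $s$-chain of at least $9s+5$ live shores. Let $S$ be an inclusion-minimal long shore, or let $S=V\setminus\{r\}$ if there is none.

\emph{Case 1: some part $U$ of $S$ is not a cluster.} Let $U'$ be minimal among the live $2$-shores contained in $U$ that are not clusters. If there is none, let $U'=U$. In either case $U'$ is a $6$-shore.

If some part $W$ of $U'$ is not a cluster, we merge $W$ and call this a star step. A $2$-shore that dies cannot cross $U'$, so it is properly contained in $U'$ and is therefore a cluster in $W$. By \eqref{eq:in}, at least $k/2-8\rho$ of its boundary edges are in the layer.

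Otherwise we merge two consecutive parts $u,v$ of $U'$ and call this a bundle step. Since $u$ and $v$ lie in one part of $S$, every $2$-shore that dies is properly contained in $S$.

\emph{Case 2: all parts of $S$ are clusters.} No shore crosses $V\setminus\{r\}$, so $S$ is long. By Lemma~\ref{lem:chain} its chain has a good index $i$. The split $\{L_i,S\setminus L_i\}$ does not subdivide any cluster. By Lemma~\ref{lem:split}(c) it is therefore the split between two consecutive parts $u,v$ of $S$. We merge $u$ and $v$, again as a bundle step. Let $Q_*$ be the core of $J_i$. A $2$-shore $T$ that dies is either properly contained in $S$, or crosses $S$ and induces this same split. In the latter case $Q_*^+\subseteq\partial T$.

In every bundle step the layer is $E(u,v)$, and $k/2-8\rho\le e(u,v)\le k$ by \eqref{eq:in}. This layer lies in the boundary of each dying shore. The boundary of a live shore avoids all layers created so far. Hence the cut of a $1$-shore belongs to the layer at which the shore dies, apart from the cut around $r$, which equals $E_1$. This proves (L2), (L3) and the first sentence of (L4).

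\smallskip
\noindent\emph{Proof of \textup{(L5)}.} Distinct cuts $D,D'$ of slack at most $\rho$ satisfy $|D\triangle D'|\ge k$, and hence $|D\setminus D'|\ge k/2-\rho$. This deals with star layers. At a bundle step, \eqref{eq:cross} shows that no two dying $1$-shores cross. So the sides of their cuts that contain $u$ are nested. In any subfamily, an edge of the first cut that lies in a later cut also lies in the second. The first cut is therefore as required.

\smallskip
\noindent\emph{Retained cores.} We retain exactly the cores that satisfy (L1). Consider an $s$-chain $L_1,\dots,L_m$. Say that an index $i<m$ is \emph{closed} at the first step whose set $W$ meets both $L_i$ and $L_m\setminus L_i$. No layer created earlier meets $E(L_i,L_m\setminus L_i)$. By Lemma~\ref{lem:split}(a), the layer of this step contains all but at most $k/500$ of these edges. Consequently, \emph{if a good index is closed at a bundle step, its core is retained.} In particular, $Q_*$ is retained in Case~2.

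\smallskip
\noindent\emph{The count in \textup{(L4)}.} Fix a bundle step and $s\le\rho$. The dying shores of slack at most $s$ that contain $u$ form an $s$-chain. By the choice of $S$, at most $9s+4$ of them are properly contained in $S$. Any others arise in Case~2. They form an $s$-chain $T_1,\dots,T_m$ with $Q_*^+\subseteq\partial T_i$ for all $i$. We claim that at most three indices of this chain are closed at star steps.

For $i<j$, the shore $T_j\setminus T_i$ has slack at most $2s$ by \eqref{eq:out}, because $|Q_*^+|\ge k/2$. If $i<j<m$, it is live as long as neither $i$ nor $j$ is closed. Indeed, suppose that a cluster $w$ meets it and is not contained in it. Then $w$ is a $16$-shore that misses $T_i$ and $T_m\setminus T_j$, so $w$ crosses $T_m$. The three sides $T_i$, $w\cap T_m$ and $T_m\setminus T_j$ now contradict Lemma~\ref{lem:split}(b).

Suppose that a star step closes $i$, and that at least four indices were not closed before this step. Two of them, $j$ and $j'$, lie on the same side of $i$, with $j$ the nearer. Then $T=T_i\triangle T_{j'}$ is a live $2$-shore. It is not a cluster, since it properly contains the live shore $T_i\triangle T_j$. By \eqref{eq:in}, more than $0.49k$ edges of $E(T_i,T_m\setminus T_i)$ lie in $\partial T$, so $T$ dies at this step. But the only $2$-shores that die at a star step are clusters. This proves the claim.

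By Lemma~\ref{lem:chain}, for all but at most $9s+7$ indices $i$ there is thus a retained core $Q$ with $Q^+\subseteq E(T_i,T_m\setminus T_i)$. It differs from $Q_*$, which lies in $\partial T_m$, so $\partial T_i$ is not exceptional. The same argument applies to $v$. The total is at most $2(18s+11)\le36(s+1)$.
\end{proof}

From now on, ``core'' means retained core.

\section{A random partial labelling}\label{sec:random}

A \emph{fan} is a family of at most $j_0$ exceptional cuts that belong to one layer and share an edge of it. A \emph{site} is a bond, a core or a fan. The \emph{size} of a bond is its number of edges, and cores and fans are given size $k$. An event attached to a site of size $\ell$ is \emph{rare} if its probability is at most $2^{-\kappa\ell}$, where $\kappa>0$ is a constant independent of $\alpha$ and $H$.

\begin{lemma}\label{lem:lll}
Consider independent random variables, with at most three of them assigned to each edge and each assigned to at most $k^2$ edges. Suppose that every site carries a rare event determined by the variables assigned to its edges. With positive probability none of these events occurs.
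\end{lemma}

\begin{proof}
An edge lies in at most $k2^{2\alpha k}$ exceptional cuts, and hence in at most $2k(k2^{2\alpha k})^{j_0}$ fans. For small $\alpha$, an event at a site of size $\ell$ therefore shares a variable with at most $\ell\,2^{\kappa\ell'/4}$ events at sites of size $\ell'$. Apply the asymmetric local lemma \cite[Lemma 5.1.1]{AS} with weights $2^{-\kappa\ell/2}$. Its hypothesis holds because
\[
\prod_{\ell'\ge k}\bigl(1-2^{-\kappa\ell'/2}\bigr)^{\ell2^{\kappa\ell'/4}}\ge\Bigl(1-\sum_{\ell'\ge k}2^{-\kappa\ell'/4}\Bigr)^{\ell}\ge2^{-\kappa\ell/2}.\qedhere
\]
\end{proof}

\subsection*{Roles of the edges}
Independently declare each edge \emph{free} with probability $\gamma$, \emph{marked} with probability $\beta$, and neither otherwise. A \emph{mixer} is a marked edge that lies in a core and in the home of that core. An edge that is neither free nor a mixer is \emph{plain}. By Chernoff's bound, (L1), (L2) and Lemma~\ref{lem:lll}, we can fix the roles so that the following hold.
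\begin{enumerate}
\item[(R1)] Each bond $D$ has at least $(1-2\beta)|D|$ plain edges.
\item[(R2)] Each core $Q$ has at least $0.4k$ plain edges and at least $0.3\beta k$ mixers. Its set $F_Q$ of free edges has size at most $\gamma k$.
\item[(R3)] For each exceptional cut $D$, the set $F_D$ of its free edges in the layer to which it belongs has size at least $0.4\gamma k$.
\item[(R4)] If a bond $D$ with $|D|<1.1k$ contains at least $0.4k$ edges of a core, then at least $0.3\beta k$ of these are mixers.
\end{enumerate}

\subsection*{The labels}
Put $\tau=\lfloor\beta k/10\rfloor$ and $p=t-\tau$. Identify $\FF_2^{2t}$ with $Y\oplus X$, where $Y=(\FF_{2^\tau})^2$ and $X=(\FF_{2^p})^2$. We call the two components of a point its \emph{head} and its \emph{tail}. A \emph{line} in $Y$ or $X$ is a one-dimensional subspace over the large field, so distinct lines are complementary. All other linear algebra is over $\FF_2$.

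Each edge will have a point $w_e=(y_e,x_e)$, and $\lambda_e=w_e$ unless $e$ is a mixer. \emph{The tails of the free edges are not chosen in this section.} For even $k$ put $w_o=0$, and let $z_Q=o$ for every core. For an edge in no core, choose $y_e$ uniformly, and also $x_e$ if $e$ is plain.

Next treat the cores, beginning with those whose anchor lies in no core. By Lemma~\ref{lem:round}, the head $h_Q$ of $\lambda_{z_Q}$ is known when $Q$ is reached. Make the following uniformly random choices.
\begin{enumerate}
\item[(1)] Choose lines $A_Q\subset X$ and $B_Q\subset Y$, and an ordered basis of $B_Q$. Name its first vectors $b_Q$ and $b_e$ for $e\in F_Q$, and let $B'_Q$ be the span of the others. Note that $\dim B'_Q\ge0.99\tau+1$.
\item[(2)] Put $y_e=h_Q+b_e$ for $e\in F_Q$. For $e\in Q\setminus F_Q$, choose the points $w_e$ independently in the flat
\[
\Pi_Q=(h_Q+b_Q+B'_Q)\times A_Q,
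\]
which has dimension $|Q\setminus F_Q|-1$.
\item[(3)] Call $Q$ \emph{complete} if these points can be made into an affine basis of $\Pi_Q$ by changing the tails of the mixers. If so, redraw those tails uniformly among the choices that achieve this.
\item[(4)] Fix a plain edge $g\in Q$. For each mixer $f\in Q$, choose independent bits $\mu_{fe}$ and put
\begin{equation}\label{eq:mix}
\lambda_f=w_f+\sum_{e\in F_Q\cup\{z_Q\}}\mu_{fe}(\lambda_e+\lambda_g).
\end{equation}
\end{enumerate}

Regard the choices for one core, with heads recorded relative to $h_Q$, as a single random variable. Each edge outside the cores gives a further variable. These variables are independent. Assign to each edge the variables on which its label depends. By Lemma~\ref{lem:round}, this is an assignment of the kind required in Lemma~\ref{lem:lll}.

Step (3) changes the distribution only by a bounded factor. Suppose that the heads in $Q\setminus F_Q$ affinely span their flat and that the plain points of $Q$ are affinely independent. Both conditions are necessary for completeness. The even subsets of $Q\setminus F_Q$ with head sum zero then form a space of dimension $p$. We have an affine basis exactly when the tail sum maps this space bijectively onto $A_Q$. The plain tails fix this map injectively on a subspace, and uniform tails for the mixers extend it uniformly at random. The extension is bijective with probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$. So the two conditions are also sufficient, and step (3) multiplies the probability of any outcome for $Q$ by at most $4$. It changes no head and no plain tail.

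\subsection*{Estimates}
Write an affine function on $Y\oplus X$ as $\eta+\xi$, with $\eta$ affine on $Y$ and $\xi\in X^*$. For a set $D$ of edges, let $\Xi_D\subseteq X^*$ be the space of those $\xi$ for which some $\eta+\xi$ vanishes on all plain labels of $D$.

\begin{lemma}\label{lem:generic}
Outside rare events attached to sites, the following hold.
\begin{enumerate}
\item[(P1)] Every core is complete. If $D$ is a bond with $|D|<1.1k$, then the cores on which its labels depend have distinct lines $A_Q$ and distinct lines $B_Q$.
\item[(P2)] The heads of the labels of each bond affinely span $Y$.
\item[(P3)] A bond $D$ has $\Xi_D=0$ if its slack exceeds $\rho$, and $\dim\Xi_D\le4\beta k$ otherwise.
\item[(P4)] The spaces $\Xi_D$ of the members of any fan are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(P1) By (R2), the two conditions for completeness fail with probability at most $2^{\tau+1-0.4k}+2^{-0.3\beta k}$. A coincidence among the $O(k)$ relevant lines has probability $O(k^22^{-\tau})$.

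Before continuing we record two bounds. Let $P$ be a set of plain edges, with $n_0$ of them outside the cores and $n_Q$ in the core $Q$. By symmetry, a nonzero linear function vanishes on $B'_Q$ with probability at most $2^{-0.99\tau-1}$, and on $A_Q$ with probability at most $2^{-p}$. If it does not vanish there, its values at the plain points of $Q$ are independent fair bits. Exposing the cores in order, we obtain for nonconstant $\eta$ and for nonzero $\xi$ respectively
\begin{align}
\Pr[\eta\text{ vanishes on }P]&\le2^{-n_0}\prod_{n_Q>0}\bigl(2^{-n_Q}+2^{-0.99\tau-1}\bigr),\label{eq:head}\\
\Pr[\eta+\xi\text{ vanishes on }P\mid\text{heads}]&\le2^{-n_0}\prod_{n_Q>0}\bigl(2^{-n_Q}+2^{-p}\bigr).\label{eq:tail}
\end{align}
For $0.9\tau\le u\le b\le k$ and $1\le j\le b$ we also have
\begin{equation}\label{eq:convex}
2^{-j}+2^{-u}\le2^{-j(u-1)/b}.
\end{equation}
Indeed, this holds at $j=1$ and at $j=b$, and the logarithm of the left side is convex in $j$.

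(P2) There are fewer than $2^{2\tau+1}$ nonconstant functions $\eta$. If $|D|\ge1.1k$, then (R1), \eqref{eq:head} and \eqref{eq:convex} with $b=t$ bound the failure probability by $2^{2\tau+1-1.96\tau|D|/k}$, which is rare.

Let $|D|<1.1k$, and suppose that at most one core has $0.4k$ or more edges in $D$. Use $b=t$ for that core and $b=0.4k$ for the others. The bound \eqref{eq:head} is then at most $2^{-0.99\tau(1+0.49/0.4)}\le2^{-2.2\tau}$, which suffices.

In the remaining case two cores each have at least $0.4k$ edges in $D$. Let $Q$ be either of them. Outside a rare event, the plain heads in $D\cap Q$ affinely span $h_Q+b_Q+B'_Q$, and by (R4) the vectors $(\mu_{fe})_e$ of the mixers $f\in D\cap Q$ span $\FF_2^{F_Q\cup\{z_Q\}}$. By \eqref{eq:mix}, the heads of the labels of $D\cap Q$ then affinely span $h_Q+B_Q$. The two lines are distinct by (P1), so together they span $Y$.

(P3) By (R1), \eqref{eq:tail} and \eqref{eq:convex} with $u=p$ and $b=t$, the expected number of functions $\eta+\xi$ with $\xi\ne0$ that vanish on the plain labels of $D$ is at most $2^{k+1-(1-3\beta)|D|}$. This is at most $2^{-\varepsilon|D|/2}$ if the slack exceeds $\rho$, and at most $2^{3\beta k+1}$ in any case. Apply Markov's inequality.

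(P4) Let $D_1,\dots,D_j$ be a fan, with $D_1$ the member given by (L5). By induction on $j$ and by (P3), it suffices to prove that the following event is rare: all $\Xi_{D_i}$ have dimension at most $4\beta k$, and $\Xi_{D_1}\cap\sum_{i>1}\Xi_{D_i}\ne0$. Let $P$ be the set of plain edges of $D_1$ that lie in no other $D_i$. Then $|P|\ge t-\theta k/2$. Condition on all heads.

Suppose first that $|Q\setminus P|\le\theta k$ for some core $Q$. Expose the tails outside $Q$. They determine $\Xi=\sum_{i>1}\Xi_{D_i\setminus Q}$, which contains $\sum_{i>1}\Xi_{D_i}$. The event can occur only if $\dim\Xi\le j_0(4\beta+\theta)k\le k/10$. There are then at most $2^{k/10+2\tau+1}$ functions $\eta+\xi$ with $0\ne\xi\in\Xi$. By \eqref{eq:tail}, each vanishes on $P\cap Q$ with probability at most $2^{-0.4k}$.

Otherwise $|P\setminus Q|\ge\theta k/2$ for every core $Q$. Expose all lines $A_Q$ and all plain tails outside $P$. This determines $\Xi=\sum_{i>1}\Xi_{D_i}$, and we may assume that $\dim\Xi\le4j_0\beta k$. By (P1) we may also assume that the cores meeting $P$ have distinct lines $A_Q$. A nonzero $\xi$ then vanishes on at most one of these lines, so $\eta+\xi$ vanishes on $P$ with probability at most $2^{-\theta k/2}$. There are at most $2^{4j_0\beta k+2\tau+1}\le2^{\theta k/4}$ functions to consider.
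\end{proof}

We also need to control linear dependencies within exceptional cuts. Put $\hat w_e=(1,w_e)$ and $\hat\lambda_e=(1,\lambda_e)$ in $\FF_2^{2t+1}$, and identify affine functions with linear functions on this space. Formula \eqref{eq:mix} expresses the $\hat\lambda_e$ as formal sums of the $\hat w_e$, by a unitriangular substitution. By (L1), the sum for an edge involves no edge of a later layer.

Let $D$ be an exceptional cut. For $e\in D^+\setminus F_D$, obtain $\lambda_e^\circ$ from the formal sum for $\hat\lambda_e$ by deleting all terms $\hat w_f$ with $f\in F_D$. The resulting formal sums are still linearly independent. \emph{Every free edge that they involve lies in a layer earlier than that of $D$.} For a bundle layer this holds because $F_D$ contains all its free edges. For a star layer it holds because such a layer has no mixers.

Put $\omega=\lfloor0.2\gamma k\rfloor$ and $s_D=\min(|D|-k,\omega)$. Fix in advance a set $D'\subseteq D^+\setminus F_D$ with
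\begin{equation}\label{eq:Dprime}
|D'|=2t+1-|F_D|+s_D\le2t+1-\omega,
\end{equation}
where the inequality follows from (R3). The sum of the $\lambda_e^\circ$ over a nonempty subset of $D'$ has the form $\hat w(I)=\sum_{e\in I}\hat w_e$ with $I\ne\emptyset$. We call these sets $I$ the \emph{test sets} of $D$, and define $y(I)$ and $x(I)$ in the same way as $\hat w(I)$.

\begin{lemma}\label{lem:test}
Outside rare events attached to sites, each exceptional cut $D$ has the following property.
\begin{enumerate}
\item[(P5)] Every test set of $D$ without free edges has $\hat w(I)\ne0$. At most $2^{2p-\omega/2}$ test sets of $D$ contain a free edge and have $y(I)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on the bits $\mu_{fe}$, which determine the test sets. Let a test set $I$ meet $q$ cores. For each of them put $d_Q=\sum_{e\in I\cap Q}(y_e+h_Q)$. The coordinate vectors of the $d_Q$ in the chosen bases of the $B_Q$ are independent of one another and of those bases. Each is zero with probability at most $2^{-0.99\tau}$. It is never zero if $I\cap Q$ has odd size or contains a free edge. Given that it is nonzero, $d_Q$ is uniform in $Y\setminus\{0\}$. If $I_0$ is the set of edges of $I$ outside the cores, then
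\[
y(I)=y(I_0)+\sum_Q\bigl(d_Q+|I\cap Q|\,h_Q\bigr),
\]
and the terms with $d_Q=0$ vanish.

Let $\mathcal Z$ be the event that $I_0=\emptyset$ and all $d_Q$ are zero. Condition on the coordinate vectors. Outside $\mathcal Z$ we can use the randomness of the last core with $d_Q\ne0$, or of an edge of $I_0$ if there is no such core. Hence
\[
\Pr[y(I)=0\text{ and not }\mathcal Z]\le2^{1-2\tau},\qquad\Pr[\mathcal Z]\le2^{-0.99\tau q}.
\]
If $I$ has a free edge, then $\mathcal Z$ is impossible. By \eqref{eq:Dprime}, the expected number of such sets with $y(I)=0$ is at most $2^{2p+2-\omega}$. Markov's inequality gives the second assertion.

Now let $I$ have no free edge. If $I\subseteq Q\cup\{o\}$ for a core $Q$, or $I=\{o\}$, then $\hat w(I)\ne0$ by (P1), since $0\notin\Pi_Q$ when $k$ is even. Otherwise $I_0\ne\emptyset$ or $q\ge2$, and we claim that
\[
\Pr[x(I)=0\mid\text{heads}]\le48\cdot2^{-2p}.
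\]
This is clear if $I_0\ne\emptyset$. If $q\ge2$, fix the tails outside two of the cores. Before step (3), each of these two contributes a uniform point of a uniform line. The sum of two such points takes any given value with probability at most $3\cdot2^{-2p}$, and step (3) costs a factor of at most $16$.

If $q\ge3$, then $\Pr[\mathcal Z]\le2^{-2\tau}$. If $q=2$ and both $\mathcal Z$ and (P1) hold, then the two cores contribute nonzero points of distinct lines, so $x(I)\ne0$. In all cases, the probability that $\hat w(I)=0$ while (P1) holds for the cores concerned is at most $2^{8-2t}$. By \eqref{eq:Dprime}, the sum over all test sets is at most $2^{9-\omega}$.
\end{proof}

\section{Completing the labels}\label{sec:complete}

By Lemmas~\ref{lem:lll}, \ref{lem:generic} and~\ref{lem:test}, we may fix a partial labelling that satisfies (P1)--(P5).

\begin{lemma}[Completion]\label{lem:complete}
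The tails of the free edges can be chosen so that the labels of $D^+$ affinely span $Y\oplus X$ for every exceptional cut $D$.
\end{lemma}

\begin{proof}
Call a test set \emph{dangerous} if it contains a free edge and has $y(I)=0$. A free edge occurs in the formal sums of at most $k^2$ edges, each of which lies in at most $k2^{2\alpha k}$ exceptional cuts. By (P5), it therefore lies in at most $2^{2p-\omega/4}$ dangerous sets.

We treat the layers in the order $E_1,E_2,\dots$. We maintain the condition that $x(I)\ne0$ for every dangerous set $I$ whose free edges have all been treated. Choices in one layer do not affect labels in earlier layers. So at each layer it suffices to preserve this condition and to make the exceptional cuts belonging to that layer span.

Let $D$ be such a cut. Its vectors $\lambda_e^\circ$ are already determined. By (P5) and the maintained condition, those with $e\in D'$ are linearly independent. Let $K_D$ be the space of functions that vanish on all $\lambda_e^\circ$ with $e\in D^+\setminus F_D$. By \eqref{eq:Dprime}, $\dim K_D\le|F_D|-s_D$. The labels of $D^+$ span if and only if the evaluation map
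\[
K_D\longrightarrow\FF_2^{F_D},\qquad a\longmapsto\bigl(a(w_e)\bigr)_{e\in F_D},
\]
is injective.

Let $K_D^0$ be the subspace on which $\xi=0$. On $K_D^0$ the evaluation map does not depend on the tails, and it is injective by (P2). Suppose that the free tails of the layer are chosen uniformly and independently. Then the induced map from $K_D/K_D^0$ to the quotient of $\FF_2^{F_D}$ by the image of $K_D^0$ is a uniformly random linear map. The dimension of its target exceeds that of its domain by at least $s_D$. Hence $D$ fails with probability
\[
\pi_D\le\min\bigl(\tfrac34,\,2^{-s_D}\bigr).
\]
Every member of $K_D$ vanishes on the plain labels of $D$. So failure is determined by the values $\xi(x_e)$ with $\xi\in\Xi_D$ and $e\in F_D$.

\smallskip
\noindent\emph{Bundle layers.} By (P4), any $j_0$ of the failure events are independent. By (L4),
\[
\sum_D\pi_D\le\sum_{s\ge0}36(s+1)2^{-s-1}+36(\rho+1)2^{-\omega}\le73.
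\]
The terms of order at most $j_0$ in the inclusion--exclusion formula are the same as for fully independent events. By Bonferroni's inequalities, the probability that no cut fails is therefore at least
\[
\prod_D(1-\pi_D)-\frac{73^{j_0}}{j_0!}\ \ge\ \tfrac12\exp(-146).
\]
Here we used $1-\pi\ge\exp(-2\pi)$ for $0\le\pi\le3/4$. The layer has at most $k$ edges, so the condition on dangerous sets is violated with probability at most $k2^{-\omega/4}$. As $k$ is large, some choice meets all requirements.

\smallskip
\noindent\emph{Star layers.} For each cut $D$ separately, select successful values for the $\xi(x_e)$ with $\xi\in\Xi_D$ and $e\in F_D$. By (L3) each edge is involved in at most two cuts, and by (P4) their spaces $\Xi_D$ are independent. So all the selected values can be realised at once, and then all the cuts span.

Now revisit the free edges $e$ of the layer one at a time. With the other tails fixed, each of the at most two cuts through $e$ continues to span for all $x_e$ in some affine hyperplane containing the current value. This leaves at least $2^{2p-2}$ values of $x_e$. Each dangerous set whose last free edge is $e$ excludes one value, and there are at most $2^{2p-\omega/4}$ such sets. So a suitable value remains.
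\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Complete the labels by Lemma~\ref{lem:complete}. We verify the hypothesis of Lemma~\ref{lem:criterion} for a bond $D$ that is not exceptional.

If the slack of $D$ exceeds $\rho$, a function $\eta+\xi$ that vanishes on its labels has $\xi=0$ by (P3), and then $\eta=0$ by (P2).

Otherwise $D^+$ contains two cores together with their anchors. Let $Q$ be either of them. By \eqref{eq:mix}, the affine span of the labels of $Q\cup\{z_Q\}$ contains every $w_e$ with $e\in Q$. As $Q$ is complete, this span contains $\Pi_Q$. Its space of directions therefore contains $A_Q$ and projects onto $B_Q$. By (P1) the two cores have distinct lines in $X$ and distinct lines in $Y$. So the space of directions spanned by $D^+$ contains $X$ and projects onto $Y$, and it is the whole space.

Lemma~\ref{lem:criterion} and \eqref{eq:basic} now give the theorem.
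\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:log}]
For each positive integer $j$, an $n$-vertex graph of edge connectivity $k$ has at most $n^{2j}$ cuts of size at most $jk$ \cite{KS}. So it has at most $n^{4\ell/k}$ cuts of size $\ell$. Take $C=4/\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Take $c=5/\alpha$. The smaller side of a bond is connected; let it have $w$ vertices. If $w\le\delta$, the bond has at least $w(\delta-w+1)\ge\delta$ edges. If $w>\delta$, it has at least $cw>\delta$ edges. Hence $k'(H)=\delta$, and $\delta\ge c$ by the hypothesis for single vertices.

For a bond of size $\ell$ we have $w\le\ell/(c\log\Delta)$. A given vertex lies in at most $(3\Delta)^w$ connected sets of size $w$ (see \cite[Section 2]{AlonConn}). Summing over $w$ and over the two ends of an edge, we find that the edge lies in at most $2^{5\ell/c}$ bonds of size $\ell$.
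\end{proof}

\section{Rings of cliques}\label{sec:rings}

The upper bounds below refine the pigeonhole argument of \cite[Lemma 3.1]{AlonConn}.

\begin{proof}[Proof of Proposition~\ref{prop:ring}]
Any two of the $h$ matchings form a cut, so two codewords agree on at most one matching. In a code with $q^2$ members, at least $q\binom q2$ pairs agree on each matching. Thus $hq\binom q2\le\binom{q^2}2$, that is, $h\le q+1$.

A linear code of dimension $t+1$ has, for each matching, a nonzero word that vanishes on it. These words are distinct, so $h\le2q-1$.

Finally let $h=2q$ and $b=\lceil\sqrt{2q}\,\rceil$, and let $\Omega$ be a set of $2q-b$ elements. Properly colour the edges of the complete graph on $\Omega$ with $2q$ colours. By switching colours along alternating paths, we may assume that the sizes of the colour classes differ by at most one. Since $b^2\ge2q$, we have $\binom{2q-b}2\ge2q(q-b)$, so each class has at least $q-b$ edges. The graph of colour $i$ on $\Omega$ therefore has at most $q$ components. Assign distinct subsets of the $i$th matching of $H_{h,t}$ to these components, and give each element of $\Omega$ the subset of its component.

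On each clique, give the elements of $\Omega$ distinct members of the cut space of $K_{2t+1}$. This space has $q^2$ members, and each nonzero member is a connected spanning subgraph of the clique. The difference of any two resulting words is connected on every clique and meets all but at most one of the matchings. It is therefore connected and spanning.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

Corollary~\ref{cor:log} answers Question~\ref{q:main} for all graphs that are not exponentially large in their edge connectivity. We end with some problems beyond that range.

\begin{enumerate}
\item[(a)] \emph{The threshold constant.} Proposition~\ref{prop:ring} shows that $C\ge2$ in Corollary~\ref{cor:log}. Is $k'(H)\ge(2+o(1))\log n$ sufficient? Our constant is far larger, and the proof says nothing about the small degrees treated in \cite{Tian}.
\item[(b)] \emph{Large bonds.} The obstructions in Section~\ref{sec:rings} involve only minimum cuts, whereas Theorem~\ref{thm:main} restricts bonds of every size. Does the theorem remain true if its hypothesis is imposed only for $\ell<2k$?
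\item[(c)] \emph{Non-linear codes.} In Proposition~\ref{prop:ring} our non-linear codes gain a factor that tends to $2$. Can the gain be unbounded?
\item[(d)] \emph{Complexity.} The complexity of computing $m(H)$ remains open for graphs with $k'(H)<C\log n$. For these graphs $m(H)\le n^C$, so an optimal code can be listed in polynomial space and checked in polynomial time.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AlonConn} N. Alon, \emph{Connectivity graph-codes}, Random Structures Algorithms \textbf{65} (2024); arXiv:2308.07653.

\bibitem{AlonSurvey} N. Alon, \emph{Graph-codes: questions, results and methods}, Takagi Lectures, Tokyo, 2025.

\bibitem{AGKMS} N. Alon, A. Gujgiczer, J. K\"orner, A. Milojevi\'c and G. Simonyi, \emph{Structured codes of graphs}, SIAM J. Discrete Math. \textbf{37} (2023), 379--403.

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

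\bibitem{BGMW} B. Bai, Y. Gao, J. Ma and Y. Wu, \emph{Phase transitions of structured codes of graphs}, arXiv:2307.08266.

\bibitem{BG} A. A. Bencz\'ur and M. X. Goemans, \emph{Deformable polygon representation and near-mincuts}, Math. Oper. Res. \textbf{33} (2008), 701--717.

\bibitem{DKL} E. A. Dinitz, A. V. Karzanov and M. V. Lomonosov, \emph{On the structure of a family of minimal weighted cuts in a graph}, in Studies in Discrete Optimization, Nauka, Moscow, 1976, 290--306.

\bibitem{KS} D. R. Karger and C. Stein, \emph{A new approach to the minimum cut problem}, J. ACM \textbf{43} (1996), 601--640.

\bibitem{LST} J. K. Lenstra, D. B. Shmoys and \'E. Tardos, \emph{Approximation algorithms for scheduling unrelated parallel machines}, Math. Programming \textbf{46} (1990), 259--271.

\bibitem{Tian} C. Tian, \emph{Alon's question on connectivity graph-codes: $f(d)=2^d$ for every $d\ge4$}, arXiv:2609.02953.

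\end{thebibliography}

\end{document}
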